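# Boundary rigidity of conformal embeddings from convexity of the conformal factor

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Frances's boundary rigidity theorem for conformal embeddings of Riemannian manifolds of dimension at least three. The known proofs use the normal Cartan connection and the degeneration of conformal cones under divergent sequences of Möbius transformations. Ours uses two differential inequalities for the conformal factor and a volume estimate. It treats thin and Lipschitz boundaries together and needs no compactness or completeness of the target.

## 1. Introduction

Throughout, $(L,g)$ and $(N,h)$ are smooth connected Riemannian manifolds of the same dimension $n\ge3$. The set $M\subsetneq L$ is nonempty and open, $s:M\to N$ is a smooth conformal embedding, and $Y$ is the boundary of $s(M)$ in $N$. A $C^{k,\alpha}$ hypersurface is a set that is locally, in a smooth chart, the graph of a $C^{k,\alpha}$ function.

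We prove the following theorem. It contains Theorems 1.4, 1.5 and 1.6 of [F1].

**Theorem 1 (Frances).** *Suppose that $\overline M$ is compact.*

**(A)** *If $\mathcal H^{n-1}(\partial M)=0$, then $s$ extends to a conformal diffeomorphism from an open set $M'\subset L$ onto $N$. If $N$ is compact, then $M'=L$.*

**(B)** *Suppose that $s(M)\ne N$. Suppose also that near each boundary point $M$ is, in a smooth chart, the region above the graph of a $C^{k,\alpha}$ function, where $k+\alpha\ge1$. Then:*

1. *The map $s$ extends continuously to a nonempty open set $\Lambda\subset\partial M$. The boundary map $\partial s:\Lambda\to N$ has image $Y$. It is a $C^{k,\alpha}$ immersion, being locally the restriction of a smooth diffeomorphism. If $s(M)$ is relatively compact, then $\Lambda=\partial M$.*
2. *If $k\ge1$, then $\partial s$ is conformal and its fibres have at most two points.*
3. *There are dense open sets $\Lambda^o\subset\Lambda$ and $Y^o=\partial s(\Lambda^o)\subset Y$ such that $Y^o$ is a $C^{k,\alpha}$ hypersurface.*
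4. *If $Y$ is locally the graph of a continuous function, then $Y$ is a $C^{k,\alpha}$ hypersurface and $\partial s:\Lambda\to Y$ is a covering.*

Call $x\in\partial M$ *tame* if, in a neighbourhood of $x$, either $\partial M$ is $\mathcal H^{n-1}$-null (the *thin* case) or $M$ is the region above a Lipschitz graph in a smooth chart. Theorem 1 follows by elementary topology from a local statement.

**Theorem 2.** *Let $x\in\partial M$ be tame. Suppose that $s(x_j)\to y\in N$ for one sequence $x_j\to x$ in $M$. Then there is a smooth diffeomorphism $S$ from a neighbourhood $O$ of $x$ onto a neighbourhood of $y$ such that $S=s$ on $M\cap O$. Its differential is conformal at every point of $\overline M\cap O$.*

### Previous proofs

Frances proved Theorem 1 in [F1], assuming $\dim_H\partial M<n-1$ in (A). He obtained (A) as stated here in [F2]. Earlier, Chruściel and Herzlich [CH, Theorem 6.1] had proved uniqueness of smooth conformal compactifications, where both boundaries are assumed regular. I know of no proofs of Theorem 1 other than Frances's.

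His proofs lift $s$ to the normal Cartan bundles and encode its 2-jets along $(x_j)$ by a sequence in a parabolic subgroup of $PO(1,n+1)$. In [F1], this sequence is shown to be bounded by a case analysis of how divergent sequences act on cones in the sphere. A lemma from [F0] on developments of conformal geodesics transfers the analysis to $N$. The boundary map is then obtained from the Cauchy completion of the Cartan bundle. The paper [F2] also relies on the Cartan connection, conformal cones and the lemma from [F0].

### What is new

The contribution is the proof of Theorem 2 in Section 3. Write $s^*h=u^{-2}g$ and put

$$q=\frac{1+u^2+|\nabla u|^2}{2u}.$$

For a Möbius transformation of the round sphere, $q$ is constant. In general, for suitable metrics in the two conformal classes, we show that

$$\nabla^2u\ge q\,g,\qquad |d\log q|\le C(1+1/u).$$

These inequalities and the finiteness of volume near $y$ give a bound on $q$. This bound replaces the bundles, the Cauchy boundary, the conformal geodesics and the case analysis.

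Some supporting ideas are borrowed. Cones inside $M$, and their construction by radial projection in the thin case, appear in [F1, F2]. Convexity of a conformal factor along geodesics is a familiar tool in univalence criteria [CDO]. That the 2-jet of a conformal map satisfies a closed differential system is classical [K]; compare [C] for boundary regularity.

### Results used

Beyond basic Riemannian geometry and invariance of domain, the proof uses two facts.

**The conformal change formula** (a rewriting of [B, Theorem 1.159]). The Schouten tensor $P_g=\frac1{n-2}\big(\mathrm{Ric}_g-\frac{\mathrm{Scal}_g}{2(n-1)}g\big)$ satisfies, for any smooth $u>0$,

$$P_{u^{-2}g}=P_g+\frac{\nabla^2u}{u}-\frac{|\nabla u|^2}{2u^2}\,g.\tag{1}$$

**Whitney's extension theorem** [W]. Let $(f_\beta)$ be functions on a compact set $E\subset\mathbb R^n$, indexed by all multi-indices. Suppose that for each $\beta$ and $m$, uniformly in $z,w\in E$,

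$$f_\beta(w)=\sum_{|\gamma|\le m}f_{\beta+\gamma}(z)\frac{(w-z)^\gamma}{\gamma!}+O(|w-z|^{m+1}).$$

Then some $f\in C^\infty(\mathbb R^n)$ satisfies $\partial^\beta f=f_\beta$ on $E$ for all $\beta$.

## 2. Two elementary lemmas

For $z\in M$, let $D(z,r)$ be the set of endpoints of geodesics of length less than $r$ that start at $z$ and lie in $M$.

**Lemma 3.** *Let $x$ be tame. For any smooth metric on $L$, there are a neighbourhood $U$ of $x$ and constants $r_0,\theta>0$ and $K\ge1$ such that:*

*(a) $\operatorname{vol}D(z,r)\ge\theta r^n$ for all $z\in M\cap U$ and $0<r\le r_0$;*

*(b) any $z,w\in M\cap U$ are joined in $M$ by a path of length at most $K\,d(z,w)$.*

*In the thin case, $M\cap U$ is also dense in $U$.*

*Proof.* In the thin case, radial projection from $z$ to its unit tangent sphere is locally Lipschitz away from $z$, so it sends the nearby part of $\partial M$ to a null set. Hence almost every geodesic of length $r_0$ from $z$ misses $\partial M$ and stays in $M$. This gives (a) and the density. For (b), follow such a geodesic into a very small ball about $w$ contained in $M$, and then go to $w$.

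Now let $M=\{z_n>\varphi(z')\}$ in a chart, with $\varphi$ being $\kappa$-Lipschitz. The function $z_n-\varphi(z')$ increases along curves whose velocity satisfies $v_n>\kappa|v'|$. A unit speed geodesic that starts near $x$ with $v_n>(\kappa+1)|v'|$ satisfies the former inequality for a uniform time. This gives (a). For (b), go up from $z$ by $(\kappa+1)|z-w|$, move by the vector $w-z$, and go down to $w$. ∎

**Lemma 4.** *Let $M\subset\mathbb R^n$ be open and satisfy (b) at $x\in\partial M$. Let $J$ be a smooth vector-valued function on $M$ with $\partial_iJ=F_i(z,J)$ for all $i$, where the $F_i$ are smooth. Suppose that, for $z$ near $x$, the point $(z,J(z))$ stays in a compact subset of the domain of the $F_i$. Then $J$ agrees near $x$ with a smooth function on $\mathbb R^n$.*

*Proof.* Differentiating the system shows that each $\partial^\beta J$ is bounded on a fixed neighbourhood of $x$. By (b), each is Lipschitz on a fixed smaller neighbourhood, and so extends continuously to $\overline M$ there.

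The difference between $\partial^\beta J$ and its Taylor polynomial of degree $m$ at $z$ has zero $m$-jet at $z$ and bounded derivatives of order $m+1$. Integrating $m+1$ times along the path in (b) shows that its value at $w$ is $O(|w-z|^{m+1})$. This estimate passes to the closure, and Whitney's theorem applies. ∎

## 3. Proof of Theorem 2

### The two inequalities

The statement depends only on the conformal classes of $g$ and $h$. By (1), rescaling $g$ with a positive function equal to $1+c\,d(x,\cdot)^2$ near $x$ adds $2cg$ to the Schouten tensor at $x$. The same holds for $h$ at $y$. We may therefore assume

$$P_g\le-\tfrac12g\ \text{ near }x,\qquad P_h\ge\tfrac12h\ \text{ near }y.$$

Define $u$ and $q$ as in the introduction, and take $U,r_0,\theta,K$ from Lemma 3, all for these metrics. Unmarked norms, derivatives and volumes refer to $g$. The definition of $q$ gives

$$1\le q,\qquad u+1/u\le2q,\qquad|\nabla u|\le q,\qquad|\nabla u|\le uq,\qquad|\nabla u|^2\le2uq.\tag{2}$$

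Since $P_{u^{-2}g}=s^*P_h$, formula (1) reads

$$\nabla^2u=q\,g+B,\qquad B=u\left[s^*\big(P_h-\tfrac12h\big)-\big(P_g+\tfrac12g\big)\right].$$

Differentiate $2uq=1+u^2+|\nabla u|^2$ and substitute this expression for $\nabla^2u$. The terms $2q\,du$ cancel, leaving

$$dq=du+u^{-1}B(\nabla u,\cdot).$$

For $z\in M$, put $\rho(z)=d_g(z,x)+d_h(s(z),y)$. Where $\rho$ is small we have $0\le B\le C_0(u+1/u)g$ for a constant $C_0$. Hence $|dq|\le C(1+u^{-2})|\nabla u|$ with $C=C_0+1$. Using (2), we obtain

$$\nabla^2u\ge q\,g,\qquad|d\log q|\le C(1+1/u).\tag{3}$$

Fix $0<\delta<\min(1,r_0,C^{-1}\log2)$ so small that (3) holds on
$$W=\{z\in M:\rho(z)<3\delta\}.$$
We also require that $B_g(x,3\delta)\subset U$, and that $B_g(x,3\delta)$ and $B_h(y,3\delta)$ be relatively compact in coordinate charts. Then $W$ has finite volume. Since $s$ is injective,

$$\int_Wu^{-n}\,d\mathrm{vol}=\operatorname{vol}_h s(W)<\infty.\tag{4}$$

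The *total length* of a path in $M$ is its $g$-length plus the $h$-length of its image. It equals $\int(1+1/u)\,dt$, where $t$ is $g$-arclength. Call a path *short* if it starts at a point $z$ with $\rho(z)<2\delta$ and has total length at most $\delta$. A short path stays in $W$, so (3) gives

$$\tfrac12q(z)\le q\le2q(z)\quad\text{along every short path from }z.\tag{5}$$

A path that starts in $\{\rho<2\delta\}$ and is not short has an initial arc of total length exactly $\delta$. So to prove that such a path is short, it suffices to show that its short initial arcs have total length less than $\delta$.

### Step 1. Paths of length comparable to $1/q$

*If $\rho(z)<2\delta$, then every path in $M$ from $z$ of $g$-length at most $R(z):=\delta/(7q(z))$ is short.*

On a short initial arc, (2) and (5) give $1+1/u\le3q\le6q(z)$. The total length of the arc is therefore at most $6\delta/7$.

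### Step 2. The volume estimate

*Put $A=6\pi/\delta$. There is $r\in(0,\delta/2)$ such that*

$$\rho(z)<2\delta,\quad d(z,x)<2r,\quad q(z)\ge1/r\qquad\Longrightarrow\qquad u(z)q(z)\ge A^2.\tag{6}$$

Let $z$ satisfy the conditions on the left. Then $R(z)<\min(r,r_0)$. By Step 1, the geodesics defining $D(z,R(z))$ are short, so this set lies in $W\cap B_g(x,3r)$. Along these geodesics, (2) and (5) give $|d\log u|\le q\le2q(z)$, and hence $u\le e^{2\delta/7}u(z)\le2u(z)$. By Lemma 3(a),

$$\int_{W\cap B_g(x,3r)}u^{-n}\,d\mathrm{vol}\ \ge\ \frac{\theta R(z)^n}{(2u(z))^n}\ =\ \theta\left(\frac{\delta}{14\,u(z)q(z)}\right)^n.$$

The left side does not depend on $z$, and by (4) it tends to $0$ with $r$. This proves (6) for small $r$. We fix such an $r$.

### Step 3. Convexity bounds $q$

*The function $q$ is bounded on $\{\rho<r\}$.*

Suppose that $\rho(z)<r$ and $q(z)\ge2/r$. Consider a unit speed geodesic in $M$ from $z$ of length less than $r$. By (5), every point of a short initial arc satisfies the three conditions in (6). On that arc we thus have $uq\ge A^2$. We also have $2uq\ge(u')^2$ by (2), and $u''\ge q$ by (3). Therefore

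$$3u\,u''\ge A^2+(u')^2,$$

and so

$$\int\frac{dt}{u}\ \le\ 3\int\frac{u''\,dt}{A^2+(u')^2}\ \le\ \frac{3\pi}{A}\ =\ \frac\delta2.$$

The arc has total length at most $r+\delta/2<\delta$, so the whole geodesic is short.

It follows from (5) that $q\ge q(z)/2$ on $D(z,r)\subset W$. By Lemma 3(a),

$$\operatorname{vol}\{w\in W:q(w)\ge q(z)/2\}\ \ge\ \theta r^n.$$

Since $W$ has finite volume, $\operatorname{vol}\{w\in W:q(w)\ge t\}\to0$ as $t\to\infty$. This bounds $q(z)$.

### Step 4. The extension

Let $T\ge1$ be a bound for $q$ on $\{\rho<r\}$, and put $\varepsilon=\delta/(14KT)$. Fix $j$ with $\rho(x_j)<\min(r,\varepsilon)$. By Lemma 3(b), each $z\in M\cap B_g(x,\varepsilon)$ is reached from $x_j$ by a path in $M$ of length at most $2K\varepsilon\le R(x_j)$. This path is short by Step 1, so $z\in W$ and $q(z)\le2T$.

Thus $s$ maps $M\cap B_g(x,\varepsilon)$ into a compact subset of a chart. By (2), the functions $u$, $1/u$ and $|\nabla u|$ are bounded there. So is $ds$, whose operator norm is $1/u$.

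In coordinates, put $J=(s,\partial s,\log u,\partial\log u)$. Formula (1), with $P_{u^{-2}g}=s^*P_h$, expresses the second derivatives of $\log u$ as smooth functions of $(z,J)$. The same is true of the second derivatives of $s$. Indeed, $s$ is a local isometry from $u^{-2}g$ to $h$, so

$$\partial_i\partial_ls^a=\Gamma^m_{il}(u^{-2}g)\,\partial_ms^a-\big(\Gamma^a_{bc}(h)\circ s\big)\,\partial_is^b\,\partial_ls^c.$$

Lemma 4 now gives a smooth map $S$ near $x$ that agrees with $s$ on $M$. As $u$ is bounded above and away from zero, continuity shows that $dS$ is conformal and invertible at the points of $\overline M$ near $x$. The inverse function theorem completes the proof. ∎

**Remark.** Injectivity was used only in (4). Theorem 2 therefore also holds for conformal immersions of bounded multiplicity. It fails for arbitrary immersions, as the covering $\mathbb R^n\setminus\{0\}\to(\mathbb R^n\setminus\{0\})/(z\sim2z)$ shows.

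## 4. Proof of Theorem 1

In both (A) and (B), every boundary point is tame. Let $\Lambda$ be the set of $x\in\partial M$ near which $s$ has an extension $S$ as in Theorem 2. It is open in $\partial M$. The local extensions agree on $\overline M$ by continuity, so they define a continuous map $\bar s:M\cup\Lambda\to N$.

*The map $\bar s$ is proper.* Suppose that $\bar s(z_j)$ converges. After passing to a subsequence, $z_j\to x\in\overline M$. Approximating the $z_j$ by points of $M$, we find $x_j\to x$ in $M$ with $s(x_j)$ convergent. By Theorem 2, $x\in M\cup\Lambda$.

The image of $\bar s$ is therefore closed, and so equals $\overline{s(M)}$. No point of $\Lambda$ is mapped into $s(M)$, because $s^{-1}$ is continuous on $s(M)$. Hence $\partial s:=\bar s|_\Lambda$ is a proper map of $\Lambda$ onto $Y$.

**Part (A).** By Lemma 3, $\overline M$ is open, so $\overline M=L$. Thus $M'=M\cup\Lambda$ is open and $\bar s$ is a conformal local diffeomorphism on it. Its image is open and closed, and so is $N$.

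If $\bar s$ were not injective, it would map two disjoint open sets $O_1,O_2$ diffeomorphically onto the same nonempty open set. The dense open subsets $s(M\cap O_1)$ and $s(M\cap O_2)$ of that set would meet, contradicting the injectivity of $s$. So $\bar s$ is a diffeomorphism. If $N$ is compact, then $M'$ is compact and open, and equals $L$.

**Part (B1).** Since $N$ is connected and $s(M)\ne N$, the set $Y$ is nonempty, and hence so is $\Lambda$. If $s(M)$ is relatively compact, Theorem 2 applies at every boundary point. The other assertions were proved above.

For the remaining parts, let $y\in Y$. Its fibre is compact and discrete, say $\{p_1,\dots,p_m\}$. Choose disjoint neighbourhoods $O_i$ of the $p_i$ with extensions $S_i$. The *sheets*
$$\Sigma_i=S_i(\partial M\cap O_i)\subset Y$$
are $C^{k,\alpha}$ hypersurfaces through $y$. By properness, $y$ has an open neighbourhood $V$ with $(\partial s)^{-1}(V)\subset\bigcup O_i$. In particular the sheets cover $Y\cap V$.

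**Part (B2).** Conformality follows from Theorem 2. Let $H_i\subset T_yN$ be the image under $dS_i$ of the open half-space of inward vectors at $p_i$. If $v\in H_i$, then $\exp_y(tv)\in s(M\cap O_i)$ for all small $t>0$. Since $s$ is injective, the open half-spaces $H_i$ are pairwise disjoint. Hence $m\le2$.

**Part (B3).** Let $Y^o$ be the set of points of $Y$ near which $Y$ is a $C^{k,\alpha}$ hypersurface, and let $\Lambda^o=(\partial s)^{-1}(Y^o)$. Both sets are open. As $\partial s$ is continuous and onto $Y$, it suffices to prove that $\Lambda^o$ is dense.

In a nonempty open set $E\subset\Lambda$, choose a point $p_1$ whose fibre has the least cardinality $m$. Construct the sheets at $y=\partial s(p_1)$, with $\partial M\cap O_1\subset E$. Every point of $\Sigma_1\cap V$ has at least $m$ preimages. They all lie in $\bigcup O_i$, with at most one in each $O_i$. Hence $\Sigma_1\cap V\subset\Sigma_i$ for every $i$. By invariance of domain, $\Sigma_1\cap V$ is open in each $\Sigma_i$. So all the sheets coincide near $y$, and $p_1\in\Lambda^o$.

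**Part (B4).** Here $Y$ is a topological $(n-1)$-manifold, so each sheet is open in $Y$ by invariance of domain. Thus $Y$ is a $C^{k,\alpha}$ hypersurface. The map $\partial s:\Lambda\to Y$ is a proper surjective local homeomorphism, hence a covering. In particular, each component of $\Lambda$ covers a component of $Y$. ∎

## Appendix. The Kleinian statements

This appendix is not needed for Theorem 1. The paper [F1] also treats Kleinian manifolds in general Cartan geometries (Theorems 1.8, 1.10 and 1.12, with the application Theorem 1.1). These results need no estimate on $q$. We give Frances's completeness argument, shortened by using Lemma 4 in place of the Cauchy boundary. His separate results on manifolds with large automorphism groups (Theorems 1.2 and 1.3) are not treated here.

Let $X=G/H$ be a connected homogeneous space. Let $\Omega\subset X$ be open and satisfy Lemma 3(b) at each boundary point, as the normal domains of [F1] do. Let a discrete subgroup $\Gamma\subset G$ act freely and properly on $\Omega$, and put $M=\Gamma\backslash\Omega$. Write $\hat\Omega$ for the preimage of $\Omega$ in $G$.

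Let $\sigma:\Gamma\backslash\hat\Omega\to\hat N$ be a geometric embedding into a Cartan geometry over a connected manifold $N$, inducing $s:M\to N$. It lifts to a $\Gamma$-invariant, $H$-equivariant map $f:\hat\Omega\to\hat N$ with $f^*\omega^N=\omega^G$. This map is a covering of its image. It is a local isometry for the metrics defined by the forms $\omega$ and a scalar product on the Lie algebra of $G$.

Suppose that $f$ converges along one sequence tending to $\hat x\in\partial\hat\Omega$. Property (b) holds for $\hat\Omega$, which is locally a product of $\Omega$ with a ball. So $f$ is Lipschitz near $\hat x$ and has a limit there. Lemma 4, applied to $df=(\omega^N)^{-1}\omega^G$, extends $f$ to a smooth diffeomorphism near $\hat x$. Such points $\hat x$ form the preimage $\hat\Lambda$ of a $\Gamma$-invariant open set $\Lambda\subset\partial\Omega$. We extend $f$ continuously to $\hat\Lambda$. As in Section 4, $f(\hat\Lambda)$ lies over $Y=\partial(s(M))$.

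**(i)** *The group $\Gamma$ acts freely and properly on $\Omega\cup\Lambda$.* If $\gamma\hat x=\hat xa$ with $a\in H$, then $f(\hat x)=f(\hat x)a$, so $a=1$ and $\gamma=1$. Next suppose that $\gamma_j\hat z_j=\hat w_ja_j$, where $\hat z_j$ and $\hat w_j$ converge in $\hat\Omega\cup\hat\Lambda$. Then $f(\hat z_j)=f(\hat w_j)a_j$. Since $H$ acts properly on $\hat N$, the sequence $(a_j)$ is relatively compact, and hence so is $(\gamma_j)$.

**(ii)** *If $c:[0,1]\to N$ is a $C^1$ path with $c([0,1))\subset s(M)$ and $c(1)\in Y$, then $f(\hat\Lambda)$ contains a point over $c(1)$.* Lift $c$ to $\hat N$, and lift its restriction to $[0,1)$ through $f$. This lift has finite length, so it converges in the complete manifold $G$. Its limit lies in $\hat\Lambda$. Such a path exists whenever $s$ is not onto.

The four statements now follow.

* **Maximality (1.12).** If $s$ is not onto, then (i) and (ii) show that $\Gamma$ acts freely and properly on an open subset of $\overline\Omega$ strictly containing $\Omega$.

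* **Thin boundary (1.8).** If $\partial\Omega$ is thin, then $\Omega'=\Omega\cup\Lambda$ is open. As in part (A), $f$ induces a geometric embedding $\Gamma\backslash\Omega'\to N$. If it were not onto, (ii) applied to $\Omega'$ would give a point of $\partial\Omega'$ over which $f$ has a limit. That point would lie in $\Lambda\subset\Omega'$, which is impossible. So the embedding is an isomorphism.

* **Hypersurface boundary (1.10).** Suppose that $\Omega$ has $C^{k,\alpha}$ boundary as in (B) and that $Y$ is locally a continuous graph. Each $y\in Y$ is the end of a vertical segment in $s(M)$, so (ii) applies. Compose the resulting extension of $f$ with a local section of $G\to X$ and with the projection to $N$. This gives a local diffeomorphism, since the extension preserves $\omega$ on $\hat\Lambda$. It carries a piece of $\partial\Omega$ to a $C^{k,\alpha}$ sheet in $Y$ through $y$. By invariance of domain, $Y$ is a $C^{k,\alpha}$ hypersurface.

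* **Space forms (1.1).** Conformal and projective embeddings lift to the normal Cartan geometries [K]. If $\Gamma\ne1$, the flat manifold $\Gamma\backslash\mathbb R^n$ is conformally maximal, because $\Gamma$ fixes the only boundary point of $\mathbb R^n\subset S^n$.

  For $\Gamma\backslash\mathbb H^n$, take $\Omega$ to be a ball in $S^n$ or in $\mathbb{RP}^n$. By (i), $\Lambda$ contains no limit point of $\Gamma$. So a full limit set implies both conformal and projective maximality. Conversely, suppose that $x\in\partial\Omega$ is not a limit point. The torsion-free group $\Gamma$ acts freely and properly on $\overline\Omega$ minus the limit set. Hence some ball $O\subset X$ about $x$ misses the limit set and is such that $O\cap\Omega$ injects into $M$. Glue $O$ to $M$ along $O\cap\Omega$. The result is Hausdorff, because sequences tending to $O\cap\partial\Omega$ diverge in $M$. It is a strict extension of $M$ in either geometry.

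## References

[B] A. L. Besse, *Einstein Manifolds*, Springer, 1987.

[C] P. T. Chruściel, Conformal boundary extensions of Lorentzian manifolds, *J. Differential Geom.* 84 (2010); arXiv:gr-qc/0606101.

[CH] P. T. Chruściel and M. Herzlich, The mass of asymptotically hyperbolic Riemannian manifolds, *Pacific J. Math.* 212 (2003); arXiv:math/0110035.

[CDO] M. Chuaqui, P. Duren and B. Osgood, Univalence criteria for lifts of harmonic mappings to minimal surfaces, *J. Geom. Anal.* 17 (2007); arXiv:math/0607063.

[F0] C. Frances, Sur le groupe d'automorphismes des géométries paraboliques de rang 1, *Ann. Sci. École Norm. Sup.* 40 (2007).

[F1] C. Frances, Rigidity at the boundary for conformal structures and other Cartan geometries, arXiv:0806.1008 (2008).

[F2] C. Frances, Removable and essential singular sets for higher dimensional conformal maps, *Comment. Math. Helv.* 89 (2014); arXiv:1110.0898.

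[K] S. Kobayashi, *Transformation Groups in Differential Geometry*, Springer, 1972.

[W] H. Whitney, Analytic extensions of differentiable functions defined in closed sets, *Trans. Amer. Math. Soc.* 36 (1934), 63–89.
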